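\documentclass[runningheads,envcountsame,a4paper,12pt]{llncs}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,booktabs,times}

\newcommand{\FO}{\mathrm{FO}}
\newcommand{\pind}{\mathrel{\perp\!\!\!\perp}}
\newcommand{\cpind}{\pind_{\mathrm{c}}}
\newcommand{\approxt}{\approx^{*}}
\newcommand{\dep}{{=}}
\newcommand{\A}{\mathfrak{A}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\Y}{\mathbb{Y}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\x}{\vec{x}}
\newcommand{\y}{\vec{y}}
\newcommand{\z}{\vec{z}}
\newcommand{\vu}{\vec{u}}
\newcommand{\vw}{\vec{w}}
\newcommand{\va}{\vec{a}}
\newcommand{\vb}{\vec{b}}
\newcommand{\vc}{\vec{c}}
\newcommand{\vd}{\vec{d}}

\begin{document}
\title{A Short Proof of the Expressivity Hierarchy in Probabilistic Team Semantics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{A Short Proof of the Expressivity Hierarchy}
\institute{}
\maketitle

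\begin{abstract}
Hannula, Hirvonen, Kontinen, Kulikov, and Virtema proved that the logics of
marginal identity, marginal distribution equivalence, and probabilistic
independence are linearly ordered by expressive power, and that conditional
independence is no more expressive than marginal independence. We give a short,
self-contained proof of this classification. Marginal identity and conditional
independence are each defined by a $\forall^*\exists^*$-formula with a single
marginal independence atom, and each definition is verified by computing one
conditional distribution.
\end{abstract}

\section{Introduction}

In the team semantics of Hodges \cite{hodges97} and V\"a\"an\"anen
\cite{vaananen07}, a formula describes a set of assignments. This allows
dependence, independence \cite{GV13}, and inclusion \cite{galliani12} to be
treated as atomic formulae. Probabilistic team semantics, developed by Durand et
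al.\ \cite{multiteam,probteam}, replaces the set by a probability distribution.
Variables then become random variables, and atoms can say that two tuples have
the same distribution ($\approx$), that they have the same distribution up to a
renaming of values ($\approxt$), that one determines the other ($\dep(\cdot)$),
or that they are marginally or conditionally independent ($\pind$, $\cpind$).

Our subject is the main result of Hannula, Hirvonen, Kontinen, Kulikov, and
Virtema \cite{facets}, which compares the resulting extensions of first-order
logic:
\[
\FO(\approx)<\FO(\approx,\dep(\cdot))\equiv\FO(\approxt)\leq\FO(\pind)\equiv\FO(\cpind).
\]
Hannula and Virtema \cite{HV22} later showed that the remaining inequality is
strict, building on work of Gr\"adel and Wilke on multiteams \cite{GW22}, and the
picture was extended to Boolean negation and entropy atoms in \cite{negation}.
The simplest earlier proof of the hierarchy known to us is the original one. Its
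difficulty lies in three translations. To define $\approx$ from $\pind$, it
introduces two constants and a detector variable, passes to a subteam, and forces
the detector to be uniform by a second, nested construction. To define $\cpind$
from $\pind$, it multiplies probabilities by means of four independent copies of
marginals. This takes five marginal identity atoms, which must be translated in
turn, and the verification is referred to an argument in \cite{probteam}. To
define $\approx$ from $\approxt$, it computes three families of weights on a
subteam and compares their least elements.

In this article we replace these translations by two simple constructions. The
first lets a coin decide whether a new tuple $\z$ copies $\x$ or $\y$. Then $\x$
and $\y$ have the same distribution iff $\z$ is independent of the coin, and also
iff the distributions of $\x$, $\y$, and $\z$ have the same Euclidean norm. This
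gives both definitions of $\approx$. The second construction picks a uniformly
random value of the conditioning tuple and asks for a sample from the
corresponding conditional distribution. This defines $\cpind$ directly from
$\pind$. Neither construction needs constants or evaluates a dependency atom on a
subteam. The other steps of the proof (Propositions \ref{prop:easy} and
\ref{prop:convex}) are the elementary ones of \cite{multiteam,facets}. We prove
them as well, so that only definitions are taken from the literature.

Both constructions have precursors. Galliani \cite{galliani12} defines relational
inclusion using the equality of two universally quantified variables as a switch,
together with an independence atom on these variables. An average of two
distributions is implicit in the weights computed in \cite{facets} for
$\approxt$. The pattern $\forall u\exists v$ with the conjuncts $xy\perp uv$ and
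$x=u\leftrightarrow y=v$ occurs in a sentence of Galliani and V\"a\"an\"anen
\cite{GalV14} that expresses infinity, although their elimination of relational
conditional independence goes through inclusion and exclusion atoms. Finally, Li
\cite{Li} defines conditional from marginal independence by the functional
representation lemma, in a logic that has classical negation and quantifies over
arbitrary discrete random variables. His auxiliary variable amounts to a random
function, which need not fit into a tuple of fixed length. Ours may be viewed as
one random point on the graph of that function.

\section{Preliminaries}

Throughout, $\A$ is a structure with a finite non-empty domain $A$. A
\emph{probabilistic team} over a finite set $D$ of variables is a probability
distribution $\X$ on the assignments $s\colon D\to A$. Every tuple $\x$ of
variables from $D$ is thus a random variable, and its \emph{support} is the set
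of values that it takes with positive probability. Tuples may overlap and may be
empty. We use $\x=\y$ for $\bigwedge_i x_i=y_i$ and $\x\neq\y$ for
$\bigvee_i x_i\neq y_i$. The atoms have the following meaning.
\begin{itemize}
\item The \emph{marginal identity} $\x\approx\y$, where $|\x|=|\y|$, holds if
  $\x$ and $\y$ have the same distribution.
\item The \emph{marginal distribution equivalence} $\x\approxt\y$ holds if the
  two distributions have the same multiset of non-zero probabilities, that is,
  if some bijection between the supports preserves probabilities.
\item The \emph{dependence atom} $\dep(\x,\y)$ holds if $\y=f(\x)$ almost surely
  for some function $f$. For empty $\x$ it is the \emph{constancy atom}
  $\dep(\y)$.
\item The \emph{conditional independence} $\y\pind_{\x}\z$ holds if for all
  $\va,\vb,\vc$,\footnote{In \cite{facets} the equation is required only of the
  triples that arise from an assignment. This is equivalent: on the other triples
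  the right side is $0$, and so is the left, because both sides have the same sum
  $\sum_{\va}\Pr(\x=\va)^2$ over all triples.}
  \[
  \Pr(\x\y=\va\vb)\Pr(\x\z=\va\vc)=\Pr(\x\y\z=\va\vb\vc)\Pr(\x=\va).
  \]
  Equivalently, as $\va\vb$ ranges over the support of $\x\y$, the conditional
  distribution of $\z$ given $\x\y=\va\vb$ depends only on $\va$. We always use
  this second form. For empty $\x$ the atom is the \emph{marginal independence}
  $\y\pind\z$.
\end{itemize}
Formulae of $\FO(C)$ are built from first-order literals and atoms of the kinds
listed in $C$ by $\wedge$, $\vee$, $\exists$, and $\forall$. If $F$ maps
assignments to distributions on $A$, then $\X[F/x]$ is the team obtained by
drawing $s$ from $\X$ and then giving $x$ a value drawn from $F(s)$. If every
$F(s)$ is uniform, we write $\X[A/x]$.

\begin{definition}[\cite{probteam,facets}]\label{def:sem}
A team satisfies a first-order literal if the literal holds almost surely.
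Furthermore,
\[
\begin{array}{lcl}
\A\models_\X\psi\wedge\theta &\ \Leftrightarrow\ &
  \A\models_\X\psi\text{ and }\A\models_\X\theta,\\
\A\models_\X\psi\vee\theta &\Leftrightarrow&
  \A\models_\X\psi,\text{ or }\A\models_\X\theta,\text{ or }\X=k\Y+(1-k)\Z\\
&&\text{for some }0<k<1\text{ and }\Y,\Z\text{ with }
  \A\models_\Y\psi\text{ and }\A\models_\Z\theta,\\
\A\models_\X\forall x\,\psi &\Leftrightarrow& \A\models_{\X[A/x]}\psi,\\
\A\models_\X\exists x\,\psi &\Leftrightarrow&
  \A\models_{\X[F/x]}\psi\text{ for some }F.
\end{array}
\]
\end{definition}
The first two alternatives for $\vee$ are the splits in which one part is empty.
The empty team, which is admitted in \cite{facets}, satisfies every formula and
plays no further role.

Two formulae are \emph{equivalent} ($\equiv$) if they agree on all structures and
all teams whose domain includes their free variables. For logics, $\mathcal L\leq
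\mathcal L'$ means that every formula of $\mathcal L$ has an equivalent in
$\mathcal L'$; we write $\equiv$ if the converse holds too, and $<$ if it fails.
Since Definition \ref{def:sem} is compositional, an inclusion is proved by
translating the atoms. In our translations the quantified variables are always
distinct and do not occur in the atom being translated.

Two direct consequences of the definition will be used to read formulae. First, a
quantifier-free first-order formula is satisfied iff it holds almost surely. (For
a disjunction, split the team by conditioning on the truth value of the first
disjunct.) Second, a block $\exists\vw$ can produce exactly those teams that
preserve the joint distribution of the variables outside $\vw$. (Draw each $w_i$
from its desired conditional distribution given those variables and
$w_1,\dots,w_{i-1}$.) So if $\theta$ is quantifier-free and first-order, then
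$\forall\vu\,\exists\vw\,(\theta\wedge\psi)$ says the following: after $\vu$ has
been drawn uniformly and independently of the other variables, $\vw$ can be
chosen, possibly at random, so that $\theta$ holds almost surely and the
resulting team satisfies $\psi$.

\section{Expressiveness of $\FO(\pind)$}

We begin with the coin. For tuples $\x,\y,\z$ of equal length, define
\[
\mu:=(u=v\wedge\z=\x)\vee(u\neq v\wedge\z=\y).
\]
Let $p$ and $q$ be the distributions of $\x$ and $\y$ in a given team. Under the
prefix $\forall uv\,\exists\z$ there is exactly one resulting team that satisfies
$\mu$. As $uv$ is independent of $\x\y$, in this team
\begin{equation}\label{eq:coin}
\Pr(\z=\vc\mid uv=ab)=
\begin{cases}
p(\vc)&\text{if }a=b,\\
q(\vc)&\text{if }a\neq b.
\end{cases}
\end{equation}

\begin{theorem}\label{thm:identity}
The atom $\x\approx\y$ is equivalent to
$\forall uv\,\exists\z\,(\mu\wedge uv\pind\z)$.
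\end{theorem}
\begin{proof}
If $|A|=1$, both formulae hold. Otherwise both cases of \eqref{eq:coin} occur, so
the conditional distribution of $\z$ is the same for all values of $uv$ iff
$p=q$. \qed
\end{proof}

We turn to conditional independence. In the next formula $\vu$ proposes a value
for $\x$, and $\vw$ is meant to be a sample of $\z$ conditioned on that value. If
the proposal is the actual value of $\x$, the sample has to be the actual value
of $\z$.

\begin{theorem}\label{thm:conditional}
Let $|\vu|=|\x|$ and $|\vw|=|\z|$. The atom $\y\pind_{\x}\z$ is equivalent to
\[
\forall\vu\,\exists\vw\,\big((\vu\neq\x\vee\vw=\z)\wedge\x\y\pind\vu\vw\big).
\]
\end{theorem}
\begin{proof}
Let $N:=|A|^{|\x|}$, and let $\va\vb$ range over the support of $\x\y$. The first
conjunct says that $\vw=\z$ whenever $\vu=\x$. Since $\vu$ is uniform and
independent of $\x\y\z$, every choice of $\vw$ with this property gives
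\begin{equation}\label{eq:sample}
\Pr(\vu\vw=\va\vc\mid\x\y=\va\vb)=\frac1N\Pr(\z=\vc\mid\x\y=\va\vb).
\end{equation}
If $\x\y\pind\vu\vw$ holds as well, then the left side does not depend on $\vb$.
Hence neither does the right side, which means that $\y\pind_{\x}\z$.

Conversely, assume $\y\pind_{\x}\z$, and write $K_{\va}$ for the conditional
distribution of $\z$ given $\x\y=\va\vb$. For $\vd$ outside the support of $\x$,
let $K_{\vd}$ be any distribution on $A^{|\z|}$. Set $\vw:=\z$ if $\vu=\x$, and
otherwise draw $\vw$ from $K_{\vd}$, where $\vd$ is the value of $\vu$. Then the
first conjunct holds, and for all $\vd$ and $\vc$,
\[
\Pr(\vu\vw=\vd\vc\mid\x\y=\va\vb)=\frac1N K_{\vd}(\vc),
\]
by \eqref{eq:sample} if $\vd=\va$ and by construction if $\vd\neq\va$. The right
side does not depend on $\va\vb$, so $\x\y\pind\vu\vw$. \qed
\end{proof}

\section{Expressiveness of $\FO(\approxt)$ and $\FO(\approx)$}

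It remains to identify $\FO(\approxt)$ with $\FO(\approx,\dep(\cdot))$ and to
separate it from $\FO(\approx)$.

\subsection{Translations to and from $\FO(\approxt)$}

The formula $\mu$ also defines marginal identity from $\approxt$. The reason is
that a point strictly between two points of a sphere does not lie on the sphere.

\begin{theorem}\label{thm:star}
The atom $\x\approx\y$ is equivalent to
$\forall uv\,\exists\z\,(\mu\wedge\z\approxt\x\wedge\z\approxt\y)$.
\end{theorem}
\begin{proof}
If $|A|=1$, both formulae hold, so let $k:=1/|A|<1$. By \eqref{eq:coin}, the
distribution of $\z$ is $r=kp+(1-k)q$. If $p=q$, then $r=p=q$ and both
$\approxt$-atoms hold. Conversely, these atoms imply that $p$, $q$, and $r$ have
the same multiset of non-zero entries, and hence the same Euclidean norm. Then
\[
0=k\|p\|^2+(1-k)\|q\|^2-\|r\|^2=k(1-k)\|p-q\|^2,
\]
and so $p=q$. \qed
\end{proof}

The remaining translations merely restate definitions. The first is from
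\cite{multiteam} and the other two are from \cite{facets}.

\begin{proposition}\label{prop:easy}
For all tuples $\x$ and $\y$:
\begin{enumerate}
\item $\dep(\x,\y)\;\equiv\;\y\pind_{\x}\y$,
\item $\dep(\x,\y)\;\equiv\;\x\y\approxt\x$,
\item $\x\approxt\y\;\equiv\;
  \exists\z\,\big(\dep(\y,\z)\wedge\dep(\z,\y)\wedge\x\approx\z\big)$,
  where $|\z|=|\x|$.
\end{enumerate}
\end{proposition}
\begin{proof}
1. Given $\x\y=\va\vb$, the distribution of $\y$ is the point mass at $\vb$. It
depends only on $\va$ iff $\x$ determines $\y$.

2. Projection maps the support of $\x\y$ onto that of $\x$, and $\dep(\x,\y)$
says that this map is injective. If it is, it preserves probabilities. If it is
not, the supports differ in size.

3. The dependence atoms say that $\z=f(\y)$ for an injection $f$ defined on the
support of $\y$. The last conjunct then says that $f$ is a probability-preserving
bijection onto the support of $\x$. \qed
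\end{proof}

\subsection{Convexity of $\FO(\approx)$}

As in \cite{facets}, the separation comes from closure under scaled unions, that
is, from convexity. Fix $\A$, and let $S_D(\phi)\subseteq\mathbb R^{A^D}$ be the
set of teams over $D$ that satisfy $\phi$.

\begin{proposition}\label{prop:convex}
If $\phi\in\FO(\approx)$ has its free variables in $D$, then $S_D(\phi)$ is
convex.
\end{proposition}
\begin{proof}
We use induction on $\phi$. Literals and marginal identities impose linear
equations on $\X$, and conjunction is intersection. The set
$S_D(\psi\vee\theta)$ consists of the convex sets $S_D(\psi)$ and $S_D(\theta)$
and all segments between them, so it is the convex hull of their union. For the
quantifiers, let $T:=S_{D\cup\{x\}}(\psi)$. Then $S_D(\forall x\psi)$ is the
preimage of $T$ under the linear map $\X\mapsto\X[A/x]$, and $S_D(\exists x\psi)$
consists of the teams whose marginal on $D\setminus\{x\}$ is the marginal of some
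member of $T$. Taking marginals is linear too, and linear images and preimages of
convex sets are convex. \qed
\end{proof}

We can now assemble the hierarchy.

\begin{theorem}[\cite{facets}]\label{thm:main}
$\FO(\approx)<\FO(\approx,\dep(\cdot))\equiv\FO(\approxt)\leq\FO(\pind)\equiv\FO(\cpind)$.
\end{theorem}
\begin{proof}
Theorem \ref{thm:conditional} gives $\FO(\pind)\equiv\FO(\cpind)$. Theorem
\ref{thm:identity} and item 1 of Proposition \ref{prop:easy} give
$\FO(\approx,\dep(\cdot))\leq\FO(\cpind)$. Theorem \ref{thm:star} and items 2 and
3 give $\FO(\approx,\dep(\cdot))\equiv\FO(\approxt)$. Finally, over $A=\{0,1\}$
the two teams concentrated on $x=0$ and on $x=1$ satisfy $\dep(x)$, but their
average does not. By Proposition \ref{prop:convex}, $\dep(x)$ has no equivalent
in $\FO(\approx)$. \qed
\end{proof}

\begin{remark}
The same induction yields the later separation
$\FO(\approx,\dep(\cdot))<\FO(\pind)$ of \cite{HV22} (cf.\ \cite{GW22}). A
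dependence atom defines a finite union of convex sets, one for each function $f$,
and the operations in the proof of Proposition \ref{prop:convex} (intersecting,
joining by segments, taking images and preimages) distribute over finite unions.
So every formula of $\FO(\approx,\dep(\cdot))$ defines a finite union of convex
sets. For $t\in[0,1]$, let $\X_t$ make $x$ and $y$ independent bits with mean
$t$. In the average of $\X_t$ and $\X_{t'}$ their covariance is $(t-t')^2/4$.
Hence no convex subset of $S_{\{x,y\}}(x\pind y)$ contains two of these
infinitely many teams, and $x\pind y$ is not definable.
\end{remark}

\section{Conclusions and further directions}

\begin{table}[t]
\centering
\begin{tabular}{l@{\qquad}l@{\qquad}l}
\toprule
Translation & Atoms used in \cite{facets} & Atoms used here\\
\midrule
$\approx$ into $\FO(\pind)$ & two $\pind$ and two constancy atoms & one $\pind$\\
$\cpind$ into $\FO(\pind)$ & four $\pind$ and five $\approx$ & one $\pind$\\
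$\approx$ into $\FO(\approxt)$ & two $\approxt$, on a subteam & two $\approxt$\\
\bottomrule\\
\end{tabular}
\caption{Dependency atoms in the three main translations. The constancy and
marginal identity atoms in the middle column require further translation.}
\label{tbl:compare}
\end{table}

We have proved the hierarchy of \cite{facets} for open formulae, real-valued
teams, and all finite structures. All translations are of linear size, and none
of the three main ones relies on another. Table \ref{tbl:compare} compares them
with the original ones.

The proof of Theorem \ref{thm:star} uses only that the atom follows from equality
of distributions and implies equality of a strictly convex function of them. It
therefore applies also to the entropy atoms $\mathrm H(\x)=\mathrm H(\y)$ of
\cite{negation}, with negative entropy in place of the squared norm. A question
that we leave open concerns arity. Theorem \ref{thm:conditional} replaces an atom
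with $|\x|+|\y|+|\z|$ variables by one with $2|\x|+|\y|+|\z|$ variables, and we
do not know whether this increase can be avoided.

\end{document}
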